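\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\FI}{FI}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dt}{\bullet}

\title{Relations of $\FI$--sets via Young symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramos, Speyer, and White proved that a relation between two finitely generated $\FI$--sets acts on each stable multiplicity space by a matrix of polynomials in $n$. We give a short, self-contained proof. Two identities between Young symmetrizers show that the multiplicity spaces stabilize, and that each column of the matrix is a sum of fixed vectors weighted by orbit sizes. An argument with transpositions shows that these sizes are polynomials, and also gives the same authors' structure theorem for $\FI$--sets. Neither the Noetherian property nor any other theorem of representation stability is assumed. We recover the known consequences for eigenvalues, and bound the degrees of the polynomials.
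\end{abstract}

\maketitle

\section{Introduction}

Our argument is modeled on a classical computation. Consider the Kneser graph, in which two $\ell$-element subsets of $[n]=\{1,\ldots,n\}$ are adjacent when they are disjoint. Fix $i\leq \ell\leq n/2$, and give each vertex $K$ the weight
\[
w(K)=\prod_{j=1}^{i}\bigl(\mathbf{1}_K(2j-1)-\mathbf{1}_K(2j)\bigr).
\]
If $w(K)=0$, then the weights of the neighbors of $K$ cancel by symmetry. Otherwise, a neighbor of nonzero weight consists of the $i$ elements of $[2i]\setminus K$ and any $\ell-i$ elements outside $K\cup[2i]$. So $w$ is an eigenvector of the adjacency matrix, with eigenvalue
\[
(-1)^i\binom{n-\ell-i}{\ell-i}.
\]
Two features make this a polynomial in $n$:
\begin{itemize}
\item the weight is unaffected by permuting the elements beyond a fixed initial segment of $[n]$;
\item the orbits of such permutations have polynomial size.
\end{itemize}
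The purpose of this paper is to show that these two features suffice to prove the main theorem of Ramos, Speyer, and White \cite{RSW}. In general, the role of $w$ is played by a Young symmetrizer.

We write $\FI$ for the category of the sets $[n]$, $n\geq0$, and injections between them, and $\Sn_n$ for the symmetric group of $[n]$. An \emph{$\FI$--set} $X_\dt$ is a functor from $\FI$ to finite sets; an injection $f:[m]\to[n]$ gives a \emph{transition map} $f_*:X_m\to X_n$. We call $X_\dt$ \emph{finitely generated in degree $\leq d$} if, for each $n\geq d$, the images of the transition maps $X_d\to X_n$ cover $X_n$. The first result describes such objects.

\begin{thmab}[\cite{RSW}]\label{structurethm}
If the $\FI$--set $X_\dt$ is finitely generated in degree $\leq d$, then one can find integers $m_1,\ldots,m_s\leq d$ and subgroups $H_i\subseteq\Sn_{m_i}$ so that, for all $n\gg0$, the $\Sn_n$--set $X_n$ is isomorphic to
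\[
\bigsqcup_{i=1}^s \Sn_n/(H_i\times\Sn_{n-m_i}).
\]
\end{thmab}

\textbf{Throughout, $k$ is a field of characteristic zero.} Let $kX_n$ be the vector space with basis $\{e_x\}_{x\in X_n}$. A \emph{relation} $R_\dt$ between $X_\dt$ and $Y_\dt$ is a family of subsets $R_n\subseteq X_n\times Y_n$ preserved by the transition maps. It defines $\Sn_n$--equivariant maps
\[
r_n:kX_n\to kY_n,\qquad r_n(e_x)=\sum_{y\,:\,(x,y)\in R_n}e_y,
\]
which need not commute with the transition maps.

For a partition $\nu$ of $n$, let $\Sp(\nu)$ be the Specht module, and let $W_\nu=\Hom_{\Sn_n}(\Sp(\nu),W)$ be the multiplicity space of a representation $W$. For a partition $\lambda$ and $n\geq|\lambda|+\lambda_1$, put $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. When $X_\dt$ is finitely generated, the transition maps identify the spaces $(kX_n)_{\lambda[n]}$, for $n\gg0$, with a single finite dimensional space $(kX_\dt)_\lambda$. We recall this construction and prove that it works in Section~\ref{stability}. For $n\gg0$, then, $r_n$ induces a map
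\[
r_{n,\lambda}:(kX_\dt)_\lambda\longrightarrow(kY_\dt)_\lambda
\]
whose source and target do not depend on $n$. Here is the main theorem.

\begin{thmab}[\cite{RSW}]\label{relationthm}
Let $R_\dt$ be a relation between finitely generated $\FI$--sets $X_\dt$ and $Y_\dt$, and let $\lambda$ be a partition. Fix any bases of $(kX_\dt)_\lambda$ and $(kY_\dt)_\lambda$. Then each entry of the matrix of $r_{n,\lambda}$ agrees with a polynomial in $n$ for $n\gg0$.
\end{thmab}

Our proof also shows that these polynomials have degree at most $d'-|\lambda|$ when $Y_\dt$ is generated in degree $\leq d'$ (Proposition~\ref{degree}). The Kneser graphs attain this bound. Taking $X_\dt=Y_\dt$ gives the following.

\begin{corab}[\cite{RSW}]\label{maincor}
Let $R_\dt$ be a relation between a finitely generated $\FI$--set and itself. There are functions $f_1,\ldots,f_N$, algebraic over $\Q(n)$, such that for $n\gg0$:
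\begin{enumerate}
\item $r_n$ has exactly $N$ distinct eigenvalues;
\item these eigenvalues are $f_1(n),\ldots,f_N(n)$;
\item the algebraic multiplicity of each $f_i(n)$ is a polynomial in $n$.
\end{enumerate}
\end{corab}

The only earlier proof of Theorem~\ref{relationthm} that we know is that of \cite{RSW}, whose arXiv version we follow. It starts from the Noetherian property and the representation stability theorem of Church, Ellenberg, and Farb \cite{CEF}. It then filters $kX_\dt$ by isotypic components, extracts the entries of $r_{n,\lambda}$ from a diagram involving three different degrees, and passes to induced $\FI$--sets. Its last step groups the terms of a sum into orbits of the pointwise stabilizer of an initial segment $[m]$. We keep that last step, and replace the steps before it by the two identities \eqref{identities}.

Our other ingredients also have precedents. Young symmetrizers and row groups are standard tools for block diagonalizing invariant matrices, as in work of Gijswijt \cite{Gi} and of Raymond, Saunderson, Singh, and Thomas \cite{RSST}. Church \cite{C} used the explicit construction of Specht modules to compare $\lambda[n]$ with $\lambda[n+1]$, and stabilizing coinvariants for the permutations of $[n]\setminus[m]$ are central to \cite{CEF}. As in \cite{RSW}, we prove Theorem~\ref{structurethm} by studying an increasing chain of stabilizers. We shorten that argument by passing to the union of the chain. The finite set which then appears is the least support from the theory of nominal sets of Gabbay and Pitts \cite{GP}, where the analogue of Theorem~\ref{structurethm} for the infinite symmetric group is well known (see \cite{BKL}). None of these results is assumed below. We quote only textbook facts about the representations of $\Sn_n$.

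\section{\texorpdfstring{$\FI$}{FI}--modules and stable multiplicity spaces}

\subsection{\texorpdfstring{$\FI$}{FI}--modules}

An \emph{$\FI$--module} $V_\dt$ is a functor from $\FI$ to $k$--vector spaces. It is \emph{finitely generated in degree $\leq d$} if every $V_n$ is finite dimensional and, for $n\geq d$, the images of the transition maps $V_d\to V_n$ span $V_n$. If an $\FI$--set $X_\dt$ is finitely generated in degree $\leq d$, then so is the $\FI$--module $kX_\dt$.

For a set $P$ of positive integers, $\Sn_P$ denotes the group of permutations of the positive integers that move only finitely many points, all of them in $P$. Thus $\Sn_n\subseteq\Sn_{n+1}$. For $m\leq n$ we put
\[
\Sn_{m,n}=\Sn_{[n]\setminus[m]}.
\]
We write $\iota_n$ for any standard inclusion $[m]\subseteq[n]$, and for the transition map it induces. For $v$ in degree $m$ of an $\FI$--set or $\FI$--module, functoriality gives
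\begin{equation}\label{functorial}
\sigma\iota_nv=\iota_n\sigma v\quad(\sigma\in\Sn_m),
\qquad
\tau\iota_nv=\iota_nv\quad(\tau\in\Sn_{m,n}).
\end{equation}

\begin{lemma}\label{move}
If $n\geq m+d$, then every injection $f:[d]\to[n]$ factors as $\tau\circ\iota_n\circ g$, with $\tau\in\Sn_{m,n}$ and $g:[d]\to[m+d]$ an injection.
\end{lemma}

\begin{proof}
At most $d$ values of $f$ exceed $m$, so some element of $\Sn_{m,n}$ moves all of them into $[m+d]$.
\end{proof}

\subsection{Young symmetrizers and stability}\label{stability}

Fix a partition $\lambda$ and an $\FI$--module $V_\dt$. Put $n_0=|\lambda|+\lambda_1$, and let $n\geq n_0$.

We first recall the definition in \cite[Section 2.2]{RSW}. The branching rule \cite[Theorem 2.8.3]{Sa} says that inducing $\Sp(\nu)$ from $\Sn_n$ to $\Sn_{n+1}$ gives one copy of $\Sp(\mu)$ for each $\mu$ obtained by adding a box to $\nu$. So there is a nonzero equivariant map
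\[
j_n:\Sp(\lambda[n+1])\longrightarrow\Ind_{\Sn_n}^{\Sn_{n+1}}\Sp(\lambda[n]),
\]
unique up to a scalar. Given $\phi\in(V_n)_{\lambda[n]}$, let $t_n(\phi)\in(V_{n+1})_{\lambda[n+1]}$ be $j_n$ followed by $\sigma\otimes u\mapsto\sigma\iota_{n+1}\phi(u)$. The space $(V_\dt)_\lambda$ is the direct limit along the maps $t_n$. (In \cite{RSW}, $j_n$ is written as the corresponding map of free $\FI$--modules $M(\lambda[n+1])\to M(\lambda[n])$.) Rescaling $j_n$ rescales $t_n$ by the same factor for every $\FI$--module, and these factors cancel in $r_{n,\lambda}$. We may therefore choose the $j_n$ as we like.

Fill the diagram of $\lambda[n_0]$ with $1,\ldots,n_0$, and obtain a tableau $T_n$ of shape $\lambda[n]$ by appending $n_0+1,\ldots,n$ to the first row. Let $a_n$ be the sum of the permutations preserving each row of $T_n$, and let $b$ be the signed sum of those preserving each column. Each appended entry is alone in its column, so $b$ lies in $k\Sn_{n_0}$ and is independent of $n$.

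The Young symmetrizer $c_n=a_nb$ is a nonzero multiple of an idempotent, and $k\Sn_nc_n\cong\Sp(\lambda[n])$. This is \cite[Theorem 4.3]{FH}, which holds over $\Q$ and hence over $k$. Evaluation at $c_n$ thus gives an identification
\[
W_{\lambda[n]}=c_nW,
\]
natural in the $\Sn_n$--representation $W$.

Let $u_n$ be a sum of left coset representatives for the row group of $T_n$ in that of $T_{n+1}$. Then
\begin{equation}\label{identities}
c_{n+1}=u_nc_n,
\qquad\qquad
c_n\tau=c_n\quad(\tau\in\Sn_{n_0,n}).
\end{equation}
The first identity holds because $a_{n+1}=u_na_n$. The second holds because $\tau$ commutes with $b$ and preserves the rows of $T_n$.

By the first identity, $k\Sn_{n+1}c_{n+1}$ is contained in $k\Sn_{n+1}c_n$, which is the representation induced from $k\Sn_nc_n$. Take $j_n$ to be this inclusion, so that $j_n(c_{n+1})=u_n\otimes c_n$. Then $t_n:c_nV_n\to c_{n+1}V_{n+1}$ is given by
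\begin{equation}\label{transition}
t_n(c_nv)=u_n\iota_{n+1}(c_nv)=c_{n+1}\iota_{n+1}v.
\end{equation}

\begin{proposition}\label{stabilization}
If $V_\dt$ is finitely generated in degree $\leq d$, then $t_n$ is surjective for $n\geq n_0+d$, and bijective for $n\gg0$.
\end{proposition}

\begin{proof}
Let $n\geq n_0+d$. By Lemma~\ref{move}, $V_{n+1}$ is spanned by vectors $\tau\iota_{n+1}v$ with $\tau\in\Sn_{n_0,n+1}$ and $v\in V_{n_0+d}$. By \eqref{identities} and \eqref{transition},
\[
c_{n+1}\tau\iota_{n+1}v=c_{n+1}\iota_{n+1}v=t_n(c_n\iota_nv),
\]
so $t_n$ is surjective. A sequence of surjections between finite dimensional spaces eventually consists of bijections.
\end{proof}

\begin{definition}
For $n\geq n_0$ and $v\in V_n$, let $[v]$ be the class of $c_nv$ in $(V_\dt)_\lambda$. For an element $x$ of an $\FI$--set, we abbreviate $[e_x]$ to $[x]$.
\end{definition}

The map $v\mapsto[v]$ is linear. By \eqref{transition} and \eqref{identities}, it satisfies
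\begin{equation}\label{invariance}
[\iota_qv]=[v]\quad(q\geq n),\qquad[\tau v]=[v]\quad(\tau\in\Sn_{n_0,n}).
\end{equation}
In the setting of Proposition~\ref{stabilization}, it maps $V_{n_0+d}$ onto $(V_\dt)_\lambda$.

\section{\texorpdfstring{$\FI$}{FI}--sets}

\subsection{Orbits and stabilizers}

In this section we describe the action of $\Sn_{m,n}$ on an $\FI$--set, for fixed $m\geq0$ and large $n$.

\begin{lemma}\label{orbits}
Let $X_\dt$ be finitely generated in degree $\leq d$. There are $x_1,\ldots,x_s\in X_{m+d}$ such that, for $n\gg0$, the list $\iota_nx_1,\ldots,\iota_nx_s$ represents each $\Sn_{m,n}$--orbit in $X_n$ exactly once.
\end{lemma}

\begin{proof}
By Lemma~\ref{move}, $\iota_n$ induces a surjection $X_{m+d}\to X_n/\Sn_{m,n}$ for every $n\geq m+d$. Its fibers partition the finite set $X_{m+d}$. By \eqref{functorial}, this partition can only become coarser as $n$ grows, so it is eventually constant. Choose one element from each block of the final partition.
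\end{proof}

\begin{lemma}\label{stabilizers}
Let $X_\dt$ be an $\FI$--set, and let $x\in X_p$ with $p\geq m$. There are a subset $B\subseteq[p]\setminus[m]$ and a subgroup $H\subseteq\Sn_B$ such that, for $n\gg0$, the stabilizer of $\iota_nx$ in $\Sn_{m,n}$ is $H\times\Sn_{[n]\setminus([m]\cup B)}$. In particular, the size of its orbit is the polynomial
\[
\frac{|B|!}{|H|}\binom{n-m}{|B|}.
\]
\end{lemma}

\begin{proof}
For $n\geq p$, call this stabilizer $G_n$. By \eqref{functorial}, $\Sn_{p,n}\subseteq G_n\subseteq G_{n+1}$. Let $G=\bigcup_nG_n$. Let $A$ be the set of $a>m$ such that $(a\ j)\in G$ for all sufficiently large $j$, and let $B$ consist of the remaining integers greater than $m$. Every integer greater than $p$ is in $A$, so $B\subseteq[p]$.

For $g\in G$, distinct $a,a'\in A$, and $j$ large, we have
\[
g\,(a\ j)\,g^{-1}=(g(a)\ j),\qquad(a\ j)(a'\ j)(a\ j)=(a\ a').
\]
The first equation shows that $G$ preserves $A$, and the second that $G$ contains $\Sn_A$. Hence $G=H\times\Sn_A$, where $H=G\cap\Sn_B$.

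For $n>p$, the group $G\cap\Sn_n=H\times\Sn_{A\cap[n]}$ contains $G_n$. It is generated by $\Sn_{p,n}$, by $H$, and by the transpositions $(a\ \ p+1)$ with $a\in A\cap[p]$. The last two kinds of generator form a fixed finite subset of $G$, so they lie in $G_n$ for $n\gg0$. For such $n$ we get $G_n=H\times\Sn_{A\cap[n]}$.
\end{proof}

\subsection{Proof of Theorem~\ref{structurethm}}

Take $m=0$. Lemma~\ref{orbits} gives orbit representatives coming from $x_1,\ldots,x_s\in X_d$. By Lemma~\ref{stabilizers}, the stabilizer of $\iota_nx_i$ is eventually $H_i\times\Sn_{[n]\setminus B_i}$, with $B_i\subseteq[d]$. Put $m_i=|B_i|$, and conjugate by a permutation in $\Sn_d$ taking $B_i$ to $[m_i]$. \qed

\section{Relations of \texorpdfstring{$\FI$}{FI}--sets}

\subsection{The proof of Theorem~\ref{relationthm}}

Let $X_\dt$ and $Y_\dt$ be generated in degrees $\leq d$ and $\leq d'$. Take $n$ large enough that Proposition~\ref{stabilization} identifies $c_nkX_n$ with $(kX_\dt)_\lambda$ and $c_nkY_n$ with $(kY_\dt)_\lambda$. Since $r_n$ commutes with $c_n$, we have $r_{n,\lambda}[v]=[r_nv]$ for $v\in kX_n$.

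Put $m=n_0+d$, and fix $x\in X_m$. Since $[x]=[\iota_nx]$,
\begin{equation}\label{sum}
r_{n,\lambda}[x]=\sum_{y\,:\,(\iota_nx,\,y)\in R_n}[y].
\end{equation}
The group $\Sn_{m,n}$ fixes $\iota_nx$ and preserves $R_n$, so the sum runs over a union of $\Sn_{m,n}$--orbits in $Y_n$. By \eqref{invariance}, the summand is constant on each orbit.

Choose $y_1,\ldots,y_s\in Y_{m+d'}$ representing these orbits, as in Lemma~\ref{orbits}. By Lemma~\ref{stabilizers}, the orbit of $\iota_ny_i$ eventually has size $p_i(n)$ for a polynomial $p_i$. Because transition maps preserve $R_\dt$, the set of indices $i$ with $(\iota_nx,\iota_ny_i)\in R_n$ can only grow with $n$, so it is eventually a fixed set $I(x)$. Thus, for $n\gg0$, equation \eqref{sum} reads
\begin{equation}\label{formula}
r_{n,\lambda}[x]=\sum_{i\in I(x)}p_i(n)\,[y_i].
\end{equation}
The vectors $[x]$ and $[y_i]$ do not depend on $n$, and the finitely many $[x]$ with $x\in X_m$ span $(kX_\dt)_\lambda$. So, in any fixed bases, each entry of $r_{n,\lambda}$ is a fixed linear combination of $p_1(n),\ldots,p_s(n)$. \qed

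\subsection{Applications of Theorem~\ref{relationthm}}

We first use the columns of $T_n$ to see which terms of \eqref{formula} can be nonzero.

\begin{proposition}\label{degree}
Let $Y_\dt$ be finitely generated in degree $\leq d'$. If $|\lambda|>d'$, then $(kY_n)_{\lambda[n]}=0$ for every $n\geq n_0$. If $|\lambda|\leq d'$, then the polynomials in Theorem~\ref{relationthm} have degree at most $d'-|\lambda|$.
\end{proposition}

\begin{proof}
Let $n\geq\max(n_0,d')$, and let $y\in Y_n$ satisfy $c_ne_y\neq0$. Write $y=f_*y'$ with $y'\in Y_{d'}$. If two entries of one column of $T_n$ both lay outside the image of $f$, their transposition $\sigma$ would fix $y$, giving $be_y=b\sigma e_y=-be_y$ and so $c_ne_y=0$. Hence $f$ misses at most one entry in each of the $\lambda_1$ columns of $T_{n_0}$. At least $n_0-\lambda_1=|\lambda|$ values of $f$ therefore lie in $[n_0]$.

This is impossible if $|\lambda|>d'$, which proves the first claim. Otherwise at most $d'-|\lambda|$ values of $f$ exceed $m$, so the $\Sn_{m,n}$--orbit of $y$ has at most $n^{d'-|\lambda|}$ elements. Taking $y=\iota_ny_i$ in \eqref{formula}, we find that $\deg p_i\leq d'-|\lambda|$ whenever $[y_i]\neq0$.
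\end{proof}

The passage to eigenvalues is essentially the one in \cite{RSW}; we include it for completeness.

\begin{proof}[Proof of Corollary~\ref{maincor}]
The matrix of $r_n$ has integer entries, so we may take $k=\Q$. Let the $\FI$--set be generated in degree $\leq d$. Every partition of $n$ is $\lambda[n]$ for a unique $\lambda$. By Theorem~\ref{relationthm} and Proposition~\ref{degree}, for $n\gg0$ we have
\[
\det(z-r_n)=\prod_{|\lambda|\leq d}\chi_\lambda(n,z)^{\dim\Sp(\lambda[n])},
\]
where $\chi_\lambda\in\Q[t,z]$ is monic in $z$ and $\chi_\lambda(n,z)=\det(z-r_{n,\lambda})$.

Let $P_1,\ldots,P_q$ be the distinct monic irreducible factors of the $\chi_\lambda$ over $\Q(t)$, and write $\chi_\lambda=\prod_jP_j^{e_{\lambda j}}$. By Gauss's lemma the $P_j$ lie in $\Q[t,z]$. Their product $P$ is separable in $z$, so its discriminant is a nonzero polynomial in $t$. On some real interval $t>t_0$, the roots of $P(t,z)$ are therefore simple. They form $N=\deg_zP$ analytic branches $f_1,\ldots,f_N$, each a root of a single $P_j$. This proves (1) and (2).

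If $f_i$ is a root of $P_j$, then $f_i(n)$ has multiplicity $\sum_\lambda e_{\lambda j}\dim\Sp(\lambda[n])$. By the hook length formula \cite[(4.12)]{FH}, $\dim\Sp(\lambda[n])$ is $n!$ divided by the product of the hook lengths. The hook lengths in the first row are $1,\ldots,n-n_0$, together with $\lambda_1$ distinct numbers $n-h$ for fixed $h$ with $0\leq h<n_0$. The other hook lengths do not depend on $n$. So each dimension is a polynomial in $n$, which proves (3).
\end{proof}

\begin{thebibliography}{RSST}

\bibitem[BKL]{BKL} M.~Boja\'nczyk, B.~Klin, and S.~Lasota, \emph{Automata theory in nominal sets}, Log. Methods Comput. Sci. \textbf{10} (2014), no.~3:4, 1--44. arXiv:1402.0897.

\bibitem[C]{C} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504. arXiv:1103.2441.

\bibitem[CEF]{CEF} T.~Church, J.~S.~Ellenberg, and B.~Farb, \emph{$\FI$-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910. arXiv:1204.4533.

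\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GP]{GP} M.~J.~Gabbay and A.~M.~Pitts, \emph{A new approach to abstract syntax with variable binding}, Formal Aspects of Computing \textbf{13} (2002), 341--363.

\bibitem[Gi]{Gi} D.~Gijswijt, \emph{Block diagonalization for algebra's associated with block codes}, arXiv:0910.4515.

\bibitem[RSW]{RSW} E.~Ramos, D.~Speyer, and G.~White, \emph{$\FI$--sets with relations}, Algebr. Comb. \textbf{3} (2020), no.~5, 1079--1098. arXiv:1804.04238.

\bibitem[RSST]{RSST} A.~Raymond, J.~Saunderson, M.~Singh, and R.~R.~Thomas, \emph{Symmetric sums of squares over $k$-subset hypercubes}, Math. Program. \textbf{167} (2018), 315--354.

\bibitem[Sa]{Sa} B.~E.~Sagan, \emph{The Symmetric Group}, second edition, Graduate Texts in Mathematics 203, Springer, 2001.

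\end{thebibliography}

\end{document}
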